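# Hamilton cycles and connectivity in soft random geometric graphs with an arbitrary monotone connection function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place $n$ uniform random points in a convex polytope or a smooth convex body of dimension $d\ge2$. Join each pair independently, with probability given by a nonincreasing function $\phi$ of their distance. We prove that, with high probability, as soon as the minimum degree is $k$ the graph is $k$-connected and contains $\lfloor k/2\rfloor$ edge-disjoint Hamilton cycles, together with a further perfect or near-perfect matching if $k$ is odd. We also find the asymptotic probability of these events. The results are uniform over all nonincreasing $\phi$, with no condition on support, tails, shape or dependence on $n$. For this class they answer Penrose's questions on Hamiltonicity, $k$-connectivity and smooth domains.

## 1. Introduction

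Fix $d\ge2$, $k\ge1$, and a convex body $\Gamma\subset\mathbb R^d$ of volume $1$ that is a polytope or has $C^1$ boundary. Let $V$ consist of $n$ independent uniform points of $\Gamma$. Give each pair $xy$ an independent label $U_{xy}$, uniform on $(0,1)$.

A *connection function* is any nonincreasing function $\phi:[0,\infty)\to[0,1]$. The *soft random geometric graph* $G_\phi$ on $V$ contains the edge $xy$ when $U_{xy}\le\phi(|x-y|)$. A *chain* is a set of connection functions that is totally ordered pointwise.

A graph has *property $\mathcal A_k$* if it contains $\lfloor k/2\rfloor$ Hamilton cycles and, when $k$ is odd, a matching with $\lfloor n/2\rfloor$ edges, all edge-disjoint. Thus $\mathcal A_2$ is Hamiltonicity.

**Theorem 1.** *There is a sequence $\varepsilon_n\to0$, depending only on $d,k,\Gamma$, such that for every countable chain $\mathcal C$ the following holds with probability at least $1-\varepsilon_n$. Every graph $G_\phi$ with $\phi\in\mathcal C$ that has minimum degree at least $k$ is $k$-connected and has property $\mathcal A_k$.*

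The chain may depend on $n$. One-element chains give a statement uniform over all $\phi$. Chains indexed by rational parameters give equality of hitting times, for example when $p$ or $r$ increases in $p\mathbf 1_{[0,r]}$.

Let $\nu$ be $n$ times Lebesgue measure on $\Gamma$, and put
$$\phi_x(z)=\phi(|x-z|),\qquad \Lambda(x)=\int\phi_x\,d\nu,\qquad \mu(\phi)=\int \mathbb P\big(\mathrm{Po}(\Lambda(x))<k\big)\,\nu(dx).$$

**Theorem 2.** *Let $\mathcal P$ be any of the properties "minimum degree at least $k$", "$k$-connected", or, for $kn$ even, $\mathcal A_k$. Then*
$$\sup_\phi\big|\mathbb P(G_\phi\text{ has }\mathcal P)-e^{-\mu(\phi)}\big|\to0,$$
*where the supremum is over all connection functions.*

For example, take the unit square and $\phi=p\mathbf 1_{[0,r]}$, with $p\in(0,1]$ fixed and $\pi npr^2=\log n+\log\log n+x$. For $k=2$, the interior contributes $e^{-x}+o(1)$ to $\mu(\phi)$. The sides contribute $(1+o(1))\pi nr\,e^{-\pi npr^2/2}$ and the corners contribute $o(1)$. Hence
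$$\mathbb P(G_\phi\text{ is Hamiltonian})\to\exp\big(-e^{-x}-\sqrt{\pi/p}\;e^{-x/2}\big).$$

### Previous results

Theorem 1 contains two well-known extreme cases.

* Constant $\phi$ gives $G(n,p)$. The hitting-time theorems are due to Bollobás and Thomason [6] for $k$-connectivity and matchings, to Bollobás [4] and Ajtai, Komlós and Szemerédi [1] for Hamiltonicity, and to Bollobás and Frieze [5] for $\mathcal A_k$.
* The function $\mathbf 1_{[0,r]}$ gives the hard geometric graph. The hitting-time theorems in the cube are due to Penrose [12] for $k$-connectivity, to Balogh, Bollobás, Krivelevich, Müller and Walters [2] for Hamiltonicity, and to Müller, Pérez-Giménez and Wormald [11] for disjoint Hamilton cycles.

For soft graphs in the cube, Penrose [13] proved that isolated vertices are the only obstruction to connectivity. For monotone $\phi$, his theorem requires that $\phi\ge\eta\phi(0)$ on some interval $[0,\rho)$ and that $\phi=0$ beyond $\rho/\eta$, with $\eta>0$ fixed. He raised Hamiltonicity, $k$-connectivity and smoothly bounded regions as open problems. Mao and Anderson [10] studied planar connectivity for dilations of one fixed function satisfying a tail condition.

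The best Hamiltonicity result I know for soft graphs is due to Bennett, Frieze and Pegden [3]. For $p\mathbf 1_{[0,r]}$ on the two-dimensional torus, they show that mean degree $K\log n$ suffices for a large constant $K$. Johansson [9] proved hitting-time results for $\mathcal A_k$ with general edge probabilities, under a spectral-gap hypothesis that excludes short-range geometry.

### What is new

To my knowledge, the conclusions about $\mathcal A_k$, and about $k$-connectivity for $k\ge2$, are new even for the family $p\mathbf 1_{[0,r]}$ in the square. For ordinary connectivity, the theorems remove all the restrictions that [13] places on a monotone $\phi$. They cover Rayleigh fading, power-law tails and mixtures of scales. They also cover $\phi(t)=\min(1,A/(nt^d))$, where each dyadic scale supplies only a bounded expected number of neighbours.

Penrose's planar class also contains some non-monotone and non-radial functions, which are not treated here. The assumption $d\ge2$ is necessary, since in one dimension gaps disconnect the hard graph after the isolated vertices have disappeared.

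### Method

We partition the vertices into expanding *cores* and a locally sparse exceptional set $Z$. No single scale need supply the expansion, so the scale of the cores is chosen by a "rising sun" argument. We then cover $Z$ by paths. A minimal obstruction to doing so has few outside neighbours compared with its independence number, and a first-moment estimate rules this out. Finally we complete the cycles inside the cores.

Several ingredients are borrowed. Counting a small cluster from an extremal pair of its points follows Penrose [12, 13]. Dense and sparse cells appear in [2, 8], and the clean-slice argument of Section 4 is a version of one in [3]. We also use the successor argument of Chvátal and Erdős [7] and Pósa's rotations [14].

## 2. Preliminaries

Throughout, $n$ is large, $\ell=\log n$ and $\omega=\log\log n$. "Whp" means with probability tending to $1$. The positive constants $c,C$ depend only on $d,k,\Gamma$. Constants in $O,\Omega,\Theta$ may also depend on other fixed parameters. We write $B_r=B(0,r)$, $\alpha(\cdot)$ for the independence number, and $N_G(S)$ for the union of the neighbourhoods of the vertices of $S$.

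If $X$ is Poisson, or a sum of independent $[0,1]$-valued variables, with mean $\lambda$, the Chernoff bounds give
$$\mathbb P(X\le h)\le\vartheta^{-h}e^{-(1-\vartheta)\lambda}\quad(0<\vartheta\le1),\qquad \mathbb P(X\ge h)\le(e\lambda/h)^h.\tag{1}$$
In particular $\mathbb P(X\le\lambda/2)\le e^{-\lambda/8}$.

By convexity, $|B(x,r)\cap\Gamma|\ge cr^d$ for $x\in\Gamma$ and $r\le\operatorname{diam}\Gamma$. Also, every $x\in\Gamma$ is the apex of a circular cone of fixed aperture and height contained in $\Gamma$.

### Critical functions

We may set $\phi=0$ beyond $\operatorname{diam}\Gamma$. Call $\phi$ *critical* if $1/\omega\le\mu(\phi)\le\omega$. Until the end of Section 5, $\phi=\phi_n$ is any sequence of critical functions.

Define $R$ by $|B_R|=\int_{\mathbb R^d}\phi(|z|)\,dz$. The level sets of $z\mapsto\phi(|z|)$ are balls of radii $\rho_s$, $0<s<1$, with $\int_0^1\rho_s^d\,ds=R^d$. Hence $cnR^d\le\Lambda(x)\le CnR^d$ for all $x\in\Gamma$. Criticality excludes both $\max\Lambda\le\ell/2$ and $\min\Lambda\ge2\ell$. Therefore
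$$c\ell\le nR^d\le C\ell,\qquad c\ell\le\Lambda(x)\le C\ell,\qquad \int e^{-\Lambda}\,d\nu\le C\omega\ell^{1-k}.\tag{2}$$
The same decomposition and Hölder's inequality give
$$|\Lambda(x)-\Lambda(y)|\le Cn|x-y|\int_0^1\rho_s^{d-1}ds\le C\ell\,|x-y|/R.\tag{3}$$

### Marked vertices

In moment calculations we fix the positions of at most $\ell^2$ *marked* vertices. We divide their unmarked neighbours into boundedly many classes according to their adjacencies. The class sizes are multinomial, and are independent of the edges between marked vertices.

Suppose the classes have probabilities $\lambda_i/n$, with *intensities* $\lambda_i=O(\ell)$. By the multinomial formula, prescribed sizes $h_i\le\ell^3$ have probability $(1+o(1))\prod_i e^{-\lambda_i}\lambda_i^{h_i}/h_i!$, uniformly. So we may treat these sizes as independent Poisson variables.

Define
$$\Delta(x,y)=\max\Big\{\int\phi_y(1-\phi_x)\,d\nu,\ \int\phi_x(1-\phi_y)\,d\nu\Big\}.$$
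If $\Lambda(x)\le\Lambda(y)$, then $u=\Delta(x,y)$ is the intensity of vertices adjacent to $y$ but not to $x$. By (1), the probability that $x$ and $y$ each have at most $h\le\ell^3$ unmarked neighbours is then at most
$$2\,(2/\vartheta)^h\,e^{-(1-\vartheta)\Lambda(x)-u/2}.\tag{4}$$
Taking $\vartheta=1/\ell$ gives the bound
$$C(2\ell)^he^{-\Lambda(x)-u/2}.\tag{5}$$

**Lemma 3.** *There are constants $C_1\ge1$ and $0<\sigma\le1/(16C_1)$ such that the following holds. Let $x\in\Gamma$, $0\le u\le\sigma\ell$ and $Y=\{y\in\Gamma:\Delta(x,y)\le u\}$. Then $\nu(Y)\le C_1u^2/\ell$, and any distinct $z,z'\in Y\cup\{x\}$ satisfy*
$$|z-z'|\le R,\qquad 1-\phi(|z-z'|)\le C_1u/\ell.$$

*Proof.* Let $y\in Y$ and $g=\phi_x(1-\phi_y)+\phi_y(1-\phi_x)$, so that $\int g\,d\nu\le2u$. Let $\rho=\sup\{t:\phi(t)\ge1/2\}$, with $\sup\emptyset=0$. Then $\rho\le2R$.

Since $g\ge\min(\phi_x,1-\phi_x)$, we have $\Lambda(x)\le n|B_\rho|+2u$. For small $\sigma$ this gives $\rho\ge cR$. Integrating $g$ over the shell $\rho/2\le|z-x|<\rho$ now gives
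$$1-\phi(\rho/2)\le Cu/\ell.$$

Next, $g\ge1/2$ almost everywhere on $B(x,\rho)\triangle B(y,\rho)$. Moreover
$$|(B(x,\rho)\triangle B(y,\rho))\cap\Gamma|\ge c\rho^{d-1}\min(|x-y|,\rho).$$
To see this, work in the cone at $x$, and rescale so that $x=0$, $\rho=1$ and $y=te$ with $|e|=1$. For small $t$, the ray in direction $w$ leaves the two balls at distances $1$ and $1+t\langle w,e\rangle+O(t^2)$. The integral of $|\langle w,e\rangle|$ over the directions of the cone is at least $c$, which proves the bound for $t\le t_0$. For $t_0\le t\le3$, the volume of the symmetric difference inside the cone is a positive continuous function of $y$. For $t>3$ the balls are disjoint.

For small $\sigma$ it follows that $|x-y|\le C\rho u/\ell\le\rho/4$. Hence $|z-z'|\le\rho/2\le R$, and $\nu(Y)\le C\ell(u/\ell)^d\le Cu^2/\ell$. ∎

Splitting the range of $u=\Delta(x,y)$ into unit intervals and using (2), we obtain, for every fixed $A$,
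$$\iint_{u\le\sigma\ell}(1+u)^Ae^{-\Lambda(x)-u/4}\,\nu(dy)\,\nu(dx)=O(\omega\ell^{-k}).\tag{6}$$

Given a finite set $S$ of at least two points, choose $x\in S$ minimising $\Lambda$, and then $y\in S\setminus\{x\}$ maximising $\Delta(x,y)$. Call $(x,y)$ the *base pair* of $S$ and $u=\Delta(x,y)$ its *width*. If $u\le\sigma\ell$, then given the base pair, each other point of $S$ lies in a fixed set of $\nu$-measure at most $C_1u^2/\ell$.

## 3. Vertices of low degree

**Lemma 4.** *Let $N$ be the number of vertices of degree less than $k$ in $G_\phi$. Then $\mathbb P(N=0)=e^{-\mu(\phi)}+o(1)$.*

*Proof.* Write $\mu=\mu(\phi)$. It suffices to show that the factorial moments satisfy $\mathbb E(N)_r\sim\mu^r$ for each fixed $r$. Indeed, along a subsequence $\mu$ tends to $0$, to a positive limit, or to $\infty$. We then apply Markov's inequality, the method of moments, or Chebyshev's inequality respectively.

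For a set $S$ of marked vertices, let $\pi(S)$ be the probability, computed with Poisson class sizes, that each has fewer than $k$ unmarked neighbours. Harris's inequality gives $\pi(S)\ge\prod_{x\in S}\pi(x)$. Requiring that the marked vertices be nonadjacent, we get
$$\mathbb E(N)_r\ge(1-o(1))\int\Big(1-\sum_{i<j}\phi(|x_i-x_j|)\Big)\prod_i\pi(x_i)\,d\nu^r=(1-o(1))\mu^r,$$
because $\pi(x)\le n^{-c}$ and $\Lambda\le C\ell$.

For the upper bound, $\mathbb E(N)_r\le(1+o(1))\int\pi(\{x_1,\dots,x_r\})\,d\nu^r$. Call $x,y$ *related* if $\int\phi_x\phi_y\,d\nu>1/\ell$. By Markov's inequality, the points related to a given $x$ have measure $O(\ell^3)$.

Split $S$ into the components $S_i$ of this relation. Vertices adjacent to two different components have total intensity at most $r^2/\ell$. Ignoring these vertices makes the events for the components independent, and increases each of their probabilities by a factor of at most $e^{r^2/\ell}$. Thus $\pi(S)\le(1+o(1))\prod_i\pi(S_i)$.

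A singleton component integrates to $\mu$. For a larger component, apply (5) to its base pair with $h=k-1$. Widths above $\sigma\ell$ contribute at most $\ell^{O(1)}n^{-\sigma/2}$. Smaller widths contribute $O(\omega/\ell)$, by (6). Hence
$$\mathbb E(N)_r\le(1+o(1))\mu^r+O(\omega^r/\ell)\sim\mu^r.\qquad∎$$

Call a set *tight* if $\Delta(x,y)\le\sigma\ell$ for all distinct $x,y$ in it.

**Lemma 5.** *Whp $G_\phi$ has the following property. Let $S$ be a tight set of $s\ge2$ vertices, each with at most $2k^2\alpha(G_\phi[S])$ neighbours outside $S$. Then the vertices of $S$ have at least $k+s-2$ common neighbours outside $S$. If $S$ is not a clique, they have at least $k+s-1$.*

*Proof.* Tight sets have diameter at most $R$, so whp they all have at most $\ell^2$ vertices. Put $k'=2k^2$ and $s_0=(k'+1)^2+2$. Mark the vertices of $S$, and let $(x,y)$ and $u$ be its base pair and width.

*Large sets.* We show that whp no set with $s\ge s_0$ satisfies the hypothesis. Let $\vartheta=C_1(1+u)/\ell\in[1/\ell,1/2]$. By Lemma 3, $S$ contains an independent set of size $i$ with probability at most $2^s\vartheta^{\binom i2}$. By (5), the hypothesis therefore holds with probability at most
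$$C2^se^{-\Lambda(x)-u/2}\sum_{i\ge1}\vartheta^{\binom i2}(2\ell)^{k'i}.$$
Now $2\ell=2C_1(1+u)/\vartheta$ and $\binom i2-k'i\ge i^2/4-(k'+1)^2$. So the sum is at most
$$\ell^{s_0-2}\sum_i2^{-i^2/4}\big(2C_1(1+u)\big)^{k'i}\le\ell^{s_0-2}e^{C\log^2(2+u)}\le C\ell^{s_0-2}e^{u/8}.$$
Integrating over the other $s-2$ points and summing over $s$ gives the factor
$$\sum_{s\ge s_0}\frac{2^s(C_1u^2/\ell)^{s-2}}{(s-2)!}\le C(u^2/\ell)^{s_0-2}e^{2C_1u^2/\ell}\le C(u^2/\ell)^{s_0-2}e^{u/8}.$$
By (6), the expected number of large sets satisfying the hypothesis is $O(\omega\ell^{-k})=o(1)$.

*Small sets.* If $s<s_0$, the hypothesis bounds the total number of outside neighbours by a constant. Common neighbours of $S$ have intensity $\lambda_1\le C\ell$. Any other neighbour is adjacent to exactly one of $x,z$ for some $z\in S\setminus\{x\}$, so these neighbours have intensity $\lambda_2\le2su$. Also $\lambda_1+\lambda_2\ge\Lambda(x)+u$.

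Thus the probability that the hypothesis holds with exactly $h$ common neighbours is at most $C\ell^h(1+u)^Ce^{-\Lambda(x)-u}$. This bound uses only the edges leaving $S$, so requiring a missing edge inside $S$ costs a further factor $Cu/\ell$. Put $j=1$ if we require a missing edge, and $j=0$ otherwise. By (6), the expected number of such sets is $O(\omega\ell^{h-(s-2)-j-k})$. This is $o(1)$ whenever $h<k+s-2+j$. ∎

Fix a second critical function $\psi\ge\phi$, and put
$$\phi^+=\max(\psi,\mathbf 1_{[0,R]}),\qquad G^+=G_{\phi^+}.$$
The expected degrees in $G^+$ are at most $C\ell$. Let $D(v)$ be the set of vertices within distance $2$ of $v$ in $G^+$. Call $S\subset V$ *$D$-connected* if it is connected under the relation $w\in D(v)$.

**Lemma 6.** *There is $\xi>0$, depending only on $d,k,\Gamma$, such that whp every $D$-connected set of vertices of $G_\phi$-degree at most $\xi\ell$ is tight.*

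*Proof.* Call such vertices *low*. Take $\vartheta=\xi$ and $h=\xi\ell$ in (4). If $\xi$ is small and $u>\sigma\ell$, the bound is at most $e^{-\Lambda(x)}n^{-\sigma/4}$. Marking the vertices of a $G^+$-path from $x$ to $y$, we see that the expected number of low pairs with $y\in D(x)$ and $\Delta(x,y)>\sigma\ell$ is $O(\omega\ell^2n^{-\sigma/4})$.

So whp any two low vertices within $G^+$-distance $2$ form a tight pair. They are then within Euclidean distance $R$, and so are adjacent in $G^+$. Hence the relation $w\in D(v)$ is transitive on low vertices, and the lemma follows. ∎

## 4. A connected sea of cells

Fix a bi-Lipschitz homeomorphism from $[0,1]^d$ onto $\Gamma$, such as a radial one. A *level-$j$ cell* is the image of a cube in the dyadic partition of side $2^{-j}$. Put $m_j=n2^{-jd}$. Each level-$j$ cell has $\nu$-measure between $cm_j$ and $Cm_j$. Fix $C_2>\operatorname{diam}\Gamma$ such that points in equal or face-adjacent level-$j$ cells are within distance $C_22^{-j}$.

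Given $\varepsilon\in(0,1/10)$, let $a_0$ be the level with $\varepsilon R/2<C_22^{-a_0}\le\varepsilon R$, and call its cells *tiles*. A tile $Q$ is *sparse* if it contains at most $\varepsilon\nu(Q)$ vertices, and *dense* otherwise. Two dense tiles are *linked* if their union has diameter at most $(1-\varepsilon)R$.

**Lemma 7.** *For some $\varepsilon>0$ depending only on $d,k,\Gamma$, whp the graph of linked tiles has a component with at least two tiles, called the sea, with the following property. For every vertex $v$, the set $D(v)$ meets $O(1)$ tiles outside the sea, and these tiles contain at most $\xi\ell/3$ vertices in total.*

*Proof.* We choose a small constant $\eta$, and then $\varepsilon$ small in terms of $\eta$. The constants $c,C$ depend on neither.

**Step 1: sparse tiles.** *Whp, for every vertex $v$, the sparse tiles within Euclidean distance $\ell R$ of $D(v)$ have total $\nu$-measure less than $20\ell$.*

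Otherwise there is a family of $O(1)$ sparse tiles of total measure at least $20\ell$, each within distance $\ell R$ of a vertex of some tree in $G^+$ with $O(1)$ vertices. Ignoring sparseness, the expected number of such trees and families is at most $n\ell^{O(1)}$. Given the tree, (1) applied to the other vertices shows that the tiles are all sparse with probability at most $n^{-2}$. This proves the claim.

Whp every point of $\Gamma$ is within distance $\ell R/2$ of a vertex. So every set of diameter at most $\ell R/2$ meets at most $s_1=O(1)$ sparse tiles.

**Step 2: the sea.** A *box* is a cubical array of $(s_1+2)^d$ tiles. A *slice* of a box is obtained by fixing one coordinate, and is *clean* if it has no sparse tile. Each box has a clean slice in every coordinate direction. Since $d\ge2$, the union of its clean slices is face-connected.

Two boxes that differ by a unit shift together contain at most $s_1$ sparse tiles. So some slice parallel to the shift is clean in both. Thus all clean slices of all boxes lie in one component, which we take as the sea. Call the other components of dense tiles *islands*.

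Any box containing a tile outside the sea contains a sparse tile. So every point of an island is within distance $O(R)$ of a sparse tile. Links have length at most $R$. Following them through an island of diameter more than $LR$, for a sufficiently large constant $L$, would produce $s_1+1$ sparse tiles within a set of diameter $O(R)$. Hence all islands have diameter at most $LR$.

**Step 3: a cone estimate.** *For each $z\in\Gamma$ there are $x\in\Gamma$ with $|x-z|=O(R)$, and closed convex cones $\Sigma\subset\Sigma'$ with apex $0$, such that*
$$\Gamma\subset x+\Sigma',\qquad (\Gamma\cap B(z,LR))+(\Sigma\cap B_R)\subset\Gamma,\qquad|\Sigma\cap B_1|\ge(1-\varepsilon)|\Sigma'\cap B_1|.$$

If $z$ is farther than $(L+1)R$ from the boundary, take $x=z$ and $\Sigma=\Sigma'=\mathbb R^d$. Otherwise there are two cases.

If the boundary is $C^1$, let $x$ be a nearest boundary point and $e$ its inner normal. Take $\Sigma'=\{w:\langle w,e\rangle\ge0\}$, and let $\Sigma$ be a circular cone about $e$ with fixed half-angle slightly below $\pi/2$. Since $R\to0$, every direction in $\Sigma$ points strictly inwards at all boundary points within distance $O(R)$ of $x$. This gives the middle inclusion.

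If $\Gamma$ is a polytope, consider the facets whose hyperplanes are within distance $(L+1)R$ of $z$. Write $z$ as a convex combination of the vertices of $\Gamma$. The vertices not lying on all these facets have total weight $O(R)$. Discarding them and renormalising gives a point $x$ on all these facets. Let $\Sigma=\Sigma'$ be the intersection of their inner half-spaces, translated by $-x$. This proves the claim.

Since $\phi$ is radial, the first inclusion gives
$$\Lambda(x)\le n\int_{\Sigma'}\phi(|w|)\,dw=n|\Sigma'\cap B_R|.\tag{7}$$

**Step 4: whp every island has diameter at most $\eta R$.** Let $I$ be a fixed union of tiles with diameter in $(\eta R,LR]$. Apply Step 3 at a point of $I$, and put $A=\Sigma\cap B_{(1-3\varepsilon)R}$. Then $I+A\subset\Gamma$. With $\kappa=\frac12(\eta/2)^d$, we claim that
$$|I+A|-|I|\ge(1+\kappa)|A|.\tag{8}$$

If $|I|\ge\kappa|A|$, this follows from the Brunn–Minkowski inequality, which gives $|I+A|\ge|I|+|A|+|I|^{1/d}|A|^{1-1/d}$. Otherwise, take $y,y'\in I$ with $|y-y'|\ge\eta R$. Shrink $y'+A$ by the factor $\eta/2$ about its extreme point in direction $y'-y$. The result lies in $y'+A$ and misses $y+A$. So $|I+A|\ge(1+2\kappa)|A|$, and (8) again holds.

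If $I$ is an island, every tile meeting $(I+A)\setminus I$ is sparse. By (7) and (8), these tiles have total measure at least $(1+\kappa)(1-\varepsilon)(1-3\varepsilon)^d\Lambda(x)$. For small $\varepsilon$, (1) with $\vartheta=\varepsilon$ gives
$$\mathbb P(I\text{ is an island})\le e^{-(1+\kappa/2)\Lambda(x)}\le n^{-c\kappa+C\varepsilon}\int_Qe^{-\Lambda}\,d\nu.$$
Here $Q$ is the tile containing $x$, and we used (2), (3) and $\nu(Q)\ge1$. Each $Q$ arises from $O(1)$ sets $I$. By (2), the sum over $I$ is $o(1)$ if $\varepsilon$ is small.

**Step 5: counting.** In each island that meets $D(v)$, choose a vertex $y\in D(v)$. The balls $B(y,R/3)$ are disjoint. In each of them, the part of $\Gamma$ outside $B(y,\eta R)$ is covered by sparse tiles and has measure at least $c\ell$. By Step 1, at most $C$ islands meet $D(v)$.

For small $\eta$, (1) shows that whp every ball of radius $\eta R$ about a vertex contains at most $\xi\ell/(6C)$ vertices. The sparse tiles meeting $D(v)$ contain at most $20\varepsilon\ell\le\xi\ell/6$ vertices. Altogether $O(1)$ tiles are involved. ∎

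## 5. Expanding cores

**Proposition 8.** *After passing to a subsequence, we can choose the following:*

* *numbers $m,q,\beta$ with $qm=\Omega(1)$, $qm^2/\ell\to\infty$ and $1\le\beta=o(\ell)$;*
* *a graph $H=\{xy:U_{xy}\le p(x,y)\}$, where $p$ is deterministic and $p(x,y)\le\frac12\phi(|x-y|)$;*
* *a partition of $V$ into a set $Z$ and sets called cores, and a tree $\mathcal T$ on the cores, all determined by $V$ and $H$.*

*Whp they satisfy (a)–(c).*

**(a)** *$\mathcal T$ has at least two nodes and maximum degree $O(1)$. If $x,y$ lie in equal or adjacent cores, then $\phi(|x-y|)\ge2q$.*

**(b)** *Every core $K$ has $|K|=\Theta(m)$ and $\alpha(H[K])=o(m)$, uniformly.*

**(c)** *Every vertex $v$ satisfies $|Z\cap D(v)|\le\xi\ell/2$ and $\alpha(H[Z\cap D(v)])\le\beta$.*

*Moreover, for each fixed $M$ there is $\gamma>0$ such that whp (d) holds.*

**(d)** *Let $K$ be a core. For each $v\in K$, obtain $N'(v)$ from $N_H(v)\cap K$ by deleting at most $M\beta$ arbitrary vertices. Then $|\bigcup_{v\in S}N'(v)|\ge3|S|$ for all $S\subset K$ with $|S|\le\gamma m$.*

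*Proof.* **Choice of scales.** We will choose levels $1\le a\le b$ and numbers $f_a\le\dots\le f_b$. Writing $w_j=f_jm_j$, they will satisfy
$$m_b=\Omega(\ell),\qquad\sum_{j=a}^bw_j=\Theta(\ell),\qquad\sum_{j=a}^iw_j=\Omega(i-a+1)\quad(a\le i\le b).\tag{9}$$
Call the level-$a$ cells *blocks*, and put $m=m_a$ and $q=f_a/2$. If $x,y$ lie in different blocks, put $p(x,y)=0$. Otherwise put $p(x,y)=f_j/2$, where $j\le b$ is the largest level at which they share a cell.

Take $\varepsilon$ from Lemma 7. Along a subsequence, one of the following cases holds.

*Short range: $\phi((1-\varepsilon)R)\ge\theta$ for a constant $\theta>0$.* Take $a=b=a_0$ and $f_a=\theta$. Then $m=\Theta(\ell)$ and (9) holds. Use the sea from Lemma 7, and let $\mathcal T$ be a spanning tree of its links.

*Long range: $\phi((1-\varepsilon)R)\to0$.* Choose $L_n\to\infty$ with $L_n\le\ell$ and $L_n^d\,\phi((1-\varepsilon)R)\to0$. Choose $b$ with $L_nR/2<C_22^{-b}\le L_nR$. Then $m_b/\ell\to\infty$ and $b=O(\ell)$.

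Since $\phi\le1$, the integral of $n\phi(|z|)$ over $|z|>(1-\varepsilon)R$ is $\Omega(\ell)$. By the choice of $L_n$, so is its integral over $|z|>C_22^{-b}$. Put $f_j=\phi(C_22^{-j})$. Comparing $w_j$ with the integrals over the two dyadic shells adjoining radius $C_22^{-j}$ gives $\sum_{j=1}^bw_j=\Theta(\ell)$.

Let $\bar w=\frac1{2b}\sum_{j=1}^bw_j=\Omega(1)$, and choose $a\in[1,b]$ to maximise $\sum_{j=a}^b(w_j-\bar w)$. The maximum is at least $\frac12\sum_{j=1}^bw_j$. Maximality also gives $\sum_{j=a}^i(w_j-\bar w)\ge0$ for $a\le i\le b$. Thus (9) holds. In this case the sea consists of all blocks, and $\mathcal T$ is a spanning tree for face adjacency.

In both cases the requirements on $m,q,p$ hold. There will be one core in each sea block, so (a) holds too.

**Conditioning on the points.** Whp every cell of level $j\in[a,b]$ contains $O(m_j)$ vertices, and contains $\Omega(m_j)$ vertices if it lies in the sea. Also, whp $\sum_{y\in V}\phi^+(|x-y|)=O(\ell)$ for every vertex $x$. Condition on positions with these properties.

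Put $g_a=f_a$, and $g_j=f_j-f_{j-1}$ for $j>a$. Then $2p(x,y)$ is the sum of $g_j$ over the levels $j\in[a,b]$ at which $x,y$ share a cell. Summation by parts gives
$$\tfrac12\sum_{j=a}^iw_j\le\sum_{j=a}^ig_jm_j\le\sum_{j=a}^iw_j.\tag{10}$$
So each vertex in the sea has expected $H$-degree at least $3\zeta\ell$, for some constant $\zeta>0$. Call a vertex in the sea *weak* if its $H$-degree is less than $\zeta\ell$. The core of a sea block is its set of non-weak vertices. The set $Z$ consists of all remaining vertices.

**Weak vertices.** If $D(v)$ contains $s$ weak vertices, they lie on a tree of $G^+$ with at most $2s+1$ vertices. Given the tree, the $H$-edges from these $s$ vertices to vertices outside it are independent. So the expected number of such configurations is at most $n\ell^{O(s)}e^{-s\zeta\ell/4}$, which is $o(1)$ for a large constant $s$. Hence whp every $D(v)$ contains at most $\beta_0=O(1)$ weak vertices, where we take $\beta_0\ge1$.

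**Independent sets.** Consider $s=\lceil m\ell^{-1/3}\rceil$ vertices in one block. By convexity, at least $s^2m_j/(4m)$ of their pairs share a level-$j$ cell. By (9) and (10), they are independent in $H$ with probability $\exp(-\Omega(m\ell^{1/3}))$. There are at most $n2^{O(m)}$ such sets. So whp every block has independence number $o(m)$ in $H$.

The weak vertices induce a subgraph of bounded degree, so each block has only $o(m)$ of them. This proves (b). In the long-range case, (c) holds with $\beta=\beta_0$. In the short-range case, Lemma 7 gives (c) with some $\beta=o(m)=o(\ell)$.

**Expansion.** In the short-range case every $N'(v)$ has size at least $\zeta\ell-o(\ell)=\Omega(m)$, so (d) is immediate.

In the long-range case, put $A=3+(M+1)\beta_0$. It suffices to show that $|N_H(S)|\ge A|S|$ for all subsets $S$ of a core with $|S|\le\gamma m$. Below, the implied constants do not depend on the new parameters $\delta,L,\gamma$.

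Call a set *thin* if it has at most $\delta m_b$ vertices in each level-$b$ cell. Call it *clumped* if it has more than $\delta m_b$ vertices in each level-$b$ cell that it meets. Every set is the union of a thin set and a clumped set. So it suffices to prove expansion by $2A$ for each of these two kinds.

*Thin sets.* Suppose $S$ is thin, $|S|=s$, and $W=N_H(S)$ has at most $2As$ vertices. As no vertex of $S$ is weak, at least $\zeta\ell s/2$ edges of $H$ have one end in $S$ and the other in $W$.

A thin set has at most $\delta m_j$ vertices in each level-$j$ cell. So for fixed $S$ and $W$, (10) shows that the expected number of such edges is $O(A\delta\ell s)$. By (1), for small $\delta$ the probability of $\zeta\ell s/2$ or more edges is at most $n^{-(2A+3)s}$. The sum over $s,S,W$ is $o(1)$. Fix such a $\delta$.

*Clumped sets.* A nonempty clumped set has size $s>\delta m_b\to\infty$. The number of clumped sets of size $s$ is at most
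$$\big(n2^{O(m_b)}\big)^{s/(\delta m_b)}=e^{O(s/\delta)}.$$
Fix one, $S$, with $s\le\gamma m$. The variable $X=|N_H(S)\setminus S|$ is a sum of independent indicators. Since $1-e^{-t}\ge t/2$ on $[0,1]$,
$$\mathbb EX\ge\frac12\sum_{v\in S}\Big(\sum_{z\in V\setminus\{v\}}\min\{p(v,z),1/s\}-1\Big).$$

Fix an integer $L$, and put $i=\min(a+L,b)$. If $f_i\le2/s$, the inner sum is $\Omega(\sum_{j=a}^iw_j)=\Omega(L)$, by (9) and (10). If $f_i>2/s$, every other vertex in the level-$i$ cell of $v$ contributes $1/s$, so the inner sum is $\Omega(2^{-dL}/\gamma)$.

Choosing $L$ large and then $\gamma$ small makes $\mathbb EX/s$ exceed any prescribed constant. Then $\mathbb P(X<2As)\le e^{-\mathbb EX/8}$, and the sum over all clumped sets is $o(1)$. This proves (d). ∎

## 6. Covering the exceptional vertices

### Setting up the proof of Theorem 1

A bound that is uniform over finite chains extends to countable chains by continuity of probability. So it suffices to show that every sequence of finite chains has a subsequence along which the conclusion holds whp.

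Add the functions $0$ and $1$ to the chain, and interpolate linearly to get a continuous increasing family $(\phi^t)$. Choose $\phi=\phi^{t_0}$ and $\psi=\phi^{t_1}$ with $\mu(\phi)=\omega$ and $\mu(\psi)=1/\omega$. Apply Sections 3–5 to this pair.

Let $G$ be the first graph $G_{\phi^t}$ with $t\ge t_0$ in which every vertex of $Z$ has degree at least $k$. Core vertices already have $H$-degree $\Omega(\ell)$. By Lemma 4, whp $G_\phi$ has a vertex of degree less than $k$ and $G_\psi$ has none. So whp $G$ is the first graph of the family with minimum degree at least $k$, and
$$H\subset G_\phi\subset G\subset G^+.$$
Both desired properties are increasing, so it remains to prove them for $G$.

### Covers

A *linear forest* is a union of vertex-disjoint paths. A *cover* of a set $S$ is an edge-disjoint family of subgraphs of $G$, all of whose edges meet $S$, consisting of:

* $\lfloor k/2\rfloor$ linear forests, in each of which every vertex of $S$ has degree $2$;
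* if $k$ is odd, one matching that covers $S$.

The *terminals* of the cover are the vertices outside $S$ that lie on its edges.

**Lemma 9.** *Take a cover of $S$ with the fewest edges. For every set $T'$ of terminals, there is a set $I\subset S\cap N_G(T')$, independent in $G$, with $|T'|\le k^2|I|$.*

*Proof.* Orient the paths of each forest, and also consider the reverse orientation of that forest. Orient the matching edges at terminals towards $S$. This gives $k$ oriented graphs, and each terminal has a successor in at least one of them. So in one of them, at least $|T'|/k$ vertices $w\in T'$ have successors $w^+$. These successors are distinct and lie in $S$.

Suppose $w^+z^+$ is an edge of $G$ that is not in the cover. Replace the edges $ww^+$ and $zz^+$ by $w^+z^+$. Degrees in $S$ are unchanged. No cycle is created, because after the deletions $w^+$ and $z^+$ are the initial vertices of different paths. This contradicts minimality.

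Hence all edges among the successors belong to the cover. Each successor lies on $k$ edges of the cover, one of which goes to a terminal. So the successors induce a graph of maximum degree at most $k-1$, which has an independent set containing at least a $1/k$ fraction of them. ∎

**Lemma 10.** *Whp $Z$ has a cover whose terminal set $T$ satisfies $|T\cap N_H(v)|\le k^2\beta$ for every vertex $v$.*

*Proof.* If $Z$ has a cover, the bound follows from Lemma 9 and (c). Suppose it has none, and let $S\subset Z$ be a minimal set with no cover.

A single vertex of degree at least $k$ has a cover, so $s=|S|\ge2$. Covers of two sets at $G$-distance at least $3$ are vertex-disjoint and can be combined. So $S$ is $D$-connected.

Let $v\in S$, and take a cover of $S\setminus\{v\}$ with the fewest edges. If $v$ had $k$ non-terminal neighbours outside $S$, we could add pendant edges at $v$ and cover $S$. So by Lemma 9, $v$ has at most $k-1+k^2|I|$ neighbours outside $S$, for some set $I\subset S\cap D(v)$ independent in $G$. This number is at most
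$$2k^2\min\{\beta,\ \alpha(G_\phi[S])\}.$$
By (c), $v$ has degree at most $\xi\ell/2+o(\ell)$. Lemma 6 now shows that $S$ is tight, so Lemma 5 applies.

Write $S=\{x_1,\dots,x_s\}$, and let $y_1,\dots,y_h$ be its common outside neighbours, indexed modulo $h$. Then $h\ge k+s-2\ge k$.

Suppose that $k\ge3$ or that $S$ is not a clique in $G_\phi$. Then $h\ge s$, and $h\ge s+1$ if $k\ge2$. The sets
$$M_i=\{x_jy_{i+j}:1\le j\le s\},\qquad1\le i\le k,$$
are edge-disjoint matchings, and each $M_{2i-1}\cup M_{2i}$ is a path. These paths, together with $M_k$ if $k$ is odd, cover $S$.

Otherwise $k\le2$ and $S$ is a clique. For $k=2$, use the path $y_1x_1\cdots x_sy_2$. For $k=1$, use a perfect matching of $S$ or of $S\cup\{y_1\}$. In every case $S$ has a cover, a contradiction. ∎

## 7. Proof of the theorems

Let $\mathcal F$ be generated by $V$, $H$, and the labels of all pairs meeting $Z$. The edges of $G$ that meet $Z$ are $\mathcal F$-measurable.

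Let $D_0$ bound the degrees of $\mathcal T$, and put $M=k^2+k+2kD_0$. Let $\gamma$ be given by (d), decreased if necessary so that every core has at least $\gamma m$ vertices. Properties (a), (b), (d) and the conclusion of Lemma 10 are $\mathcal F$-measurable and hold whp. Condition on an outcome of $\mathcal F$ where they hold, and fix a cover and terminal set $T$ as in Lemma 10.

The labels of pairs avoiding $Z$ are still independent. Since $p(x,y)\le\frac12\phi(|x-y|)$, each pair in equal or adjacent cores is an edge of $G_\phi$ with conditional probability at least $q$. We repeatedly use the fact that $e^{-\Omega(qm^2)}$ is smaller than every fixed power of $1/n$.

### Property $\mathcal A_k$

**Connectors.** By (d), $|K\setminus T|=\Omega(m)$ for each core $K$. Split each $K\setminus T$ into $2kD_0$ nearly equal parts. Two given parts in adjacent cores fail to be joined in $G_\phi$ with probability $e^{-\Omega(qm^2)}$.

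So whp we can choose $2k$ edges of $G_\phi$ for each edge of $\mathcal T$, joining the corresponding cores, all vertex-disjoint and avoiding $T$. Call them *connectors*, and let $T^*$ consist of $T$ and their ends. This step exposes no pair inside a core.

We now perform one round for each member of the cover, using different connectors in different rounds.

* For a forest $F$, we build a Hamilton cycle containing $F$. For each core $K$, let $K'$ be $K$ minus the interior vertices of the paths of $F$.
* For the matching, we build a cycle through exactly the vertices that it does not cover. Here put $F=\emptyset$, and let $K'$ be $K$ minus the matched vertices. Adding alternate edges of this cycle to the matching gives a matching of size $\lfloor n/2\rfloor$.

All new edges will avoid $Z$, so they are not in the cover. Call an edge *used* if it belongs to a cycle from an earlier round. Each vertex lies on at most $k$ used edges.

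**A provisional cycle.** Regard each path of $F$ as an edge or loop joining the cores that contain its ends. Add one or two connectors for each edge of $\mathcal T$, so that every core has even degree. This can be done by working inwards from the leaves of $\mathcal T$, since the parity at the last core is then automatically even.

The resulting multigraph is connected, so it has an Euler tour. Arrange the paths and connectors in the order of the tour. Join each to the next by a provisional edge inside the appropriate $K'$. In each core, subdivide one provisional edge so as to include the remaining vertices of $K'$. This gives a cycle $\Pi$ on the required vertex set. Only its edges inside the sets $K'$ may be missing from $G$.

We repair the cores one at a time. Each vertex of $K'$ has at most one $\Pi$-neighbour outside $K'$. So the excursions of $\Pi$ out of $K'$ define a matching $\mathcal M$ on some vertices of $K'\cap T^*$. It suffices to find a Hamilton cycle on $K'$ that contains $\mathcal M$ and whose other edges are unused edges of $G_\phi$. Substituting the excursions back then repairs this core and changes nothing else.

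**Rotations.** For a graph $J$ on $K'$, let $\operatorname{def}(J)$ be the least number of edges outside $J\cup\mathcal M$ in a Hamilton cycle of the complete graph on $K'$ that contains $\mathcal M$.

Initially let $J$ consist of the unused edges of $H[K']$. Take a maximal spanning linear forest of $J\cup\mathcal M$ containing $\mathcal M$. Choosing one end of each of its paths gives an independent set of $J$. Hence
$$\operatorname{def}(J)\le\alpha(J)\le(k+1)\alpha(H[K])=o(m).\tag{11}$$
Let $N'(v)$ be the set of neighbours of $v$ in this initial graph that lie outside $T^*$. By the choice of $M$, property (d) applies to these sets.

*Claim. If $J$ contains the initial graph and $\operatorname{def}(J)>0$, then there are at least $\gamma^2m^2/2$ pairs whose addition to $J$ reduces $\operatorname{def}(J)$.*

To prove this, delete an edge outside $J\cup\mathcal M$ from an optimal cycle. This gives a Hamilton path $P$. Fix one end of $P$. If the other end is $v$, and $y\in N'(v)$ is not its neighbour on the path, we may *rotate*: add $vy$, and delete the path edge at $y$ that leads towards $v$. Since $y\notin T^*$, no edge of $\mathcal M$ is deleted. The number of edges outside $J\cup\mathcal M$ does not increase.

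Let $E$ be the set of ends obtainable by sequences of rotations, including the original free end. Suppose $y\notin E\cup N_P(E)$. Every deleted edge has an end in $E$, so $y$ keeps its original path neighbours throughout. If $y\in N'(v)$ for some $v\in E$, one more rotation would put one of these neighbours in $E$, which is impossible. Therefore
$$\Big|\bigcup_{v\in E}N'(v)\Big|\le|E\cup N_P(E)|\le3|E|-1.$$
By (d), $|E|>\gamma m$. Now fix each end in $E$ in turn and rotate the other end. This gives at least $\gamma^2m^2/2$ unordered pairs of ends, and adding any one of them reduces $\operatorname{def}(J)$. The claim follows.

**Exposing edges.** While $\operatorname{def}(J)>0$, choose a pair from the claim that is unused and has not been tested before. Test whether it lies in $G_\phi$, and if so add it to $J$. Allow $\lfloor\gamma^2m^2/(4k)\rfloor$ tests per core in each round. There are at most $k$ rounds, and each core contains $O(m)$ used edges, so a suitable pair is always available.

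Each test succeeds with conditional probability at least $q$. By (11) we need only $o(m)$ successes, whereas $qm^2=\Omega(m)$. So the repair fails with probability $e^{-\Omega(qm^2)}$. A union bound over the cores and rounds shows that whp $G$ has property $\mathcal A_k$.

### $k$-connectivity

Condition again on $\mathcal F$ alone, and let $X\subset V$ with $|X|<k$. By (d), every component of $H[K\setminus X]$ has more than $\gamma m$ vertices. Two such components in equal or adjacent cores fail to be joined in $G_\phi$ with probability at most $e^{-q\gamma^2m^2}$. There are at most $n^{k+2}$ choices of $X$ and the two components. So whp, for every such $X$, the set $V\setminus(Z\cup X)$ lies in one component of $G-X$.

Now remove the conditioning, so that (c) and Lemmas 5 and 6 also hold whp. Suppose $G-X$ has another component $S$. Then $S\subset Z$, and all outside neighbours of $S$ lie in $X$. The minimum degree gives $|S|\ge2$. By (c), the vertices of $S$ have degree at most $\xi\ell/2+k$, so $S$ is tight by Lemma 6. Lemma 5 then gives $S$ at least $k$ outside neighbours, a contradiction. This proves Theorem 1. ∎

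### Proof of Theorem 2

For the minimum-degree property and critical $\phi$, the result is Lemma 4. If $\mu(\phi)>\omega$, increase $\phi$ continuously until $\mu=\omega$. If $\mu(\phi)<1/\omega$, decrease it until $\mu=1/\omega$. By monotonicity, the probability of minimum degree at least $k$ is $o(1)$ in the first case and $1-o(1)$ in the second, as required.

Both $k$-connectivity and, for $kn$ even, $\mathcal A_k$ imply minimum degree at least $k$. Theorem 1, applied to one-element chains, completes the proof. ∎
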